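\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{qst}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem*{notation*}{Notation}
\numberwithin{equation}{section}

\newcommand{\bZ}{\mathbb Z}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bR}{\mathbb R}
\newcommand{\bC}{\mathbb C}
\newcommand{\bP}{\mathbb P}
\newcommand{\bB}{\mathbb B}
\newcommand{\cO}{\mathcal O}
\newcommand{\cX}{\mathcal X}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\oX}{\overline X}
\newcommand{\FS}{\mathrm{FS}}

\title{Null-homologous Lagrangian spheres in nodal Calabi--Yau threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
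Starting from a conifold transition in which two nodes can collide, we construct a
projective threefold with one node fewer, in which the missing vanishing cycle survives as
a null-homologous Lagrangian sphere. This gives such spheres in factorial Calabi--Yau
threefolds with a single node. It also shows that Friedman's obstruction to smoothing one
node out of several is not a symplectic obstruction. Whether a smooth projective
Calabi--Yau threefold can contain such a sphere remains open.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Lagrangian spheres arise in Calabi--Yau threefolds as vanishing cycles of nodal
degenerations, and their homology classes govern conifold transitions. On the complex side,
Clemens \cite{Cle83} and Friedman \cite{Fri86} found that homology relations decide which
nodes can be smoothed. On the symplectic side, Smith, Thomas and Yau \cite{STY02} showed
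that every node can be smoothed, while relations among the spheres decide which nodes can
be resolved. Periods tie the two sides together. The holomorphic volume form has nonzero
integral over a vanishing cycle, so a vanishing cycle is never null-homologous. No such
argument is available for an arbitrary Lagrangian sphere.

\begin{qst}\label{qst:main}
Let $Z$ be a Calabi--Yau threefold with a K\"ahler form. Is every Lagrangian sphere in the
smooth locus of $Z$ nonzero in $H_3(Z,\bQ)$?
\end{qst}

In this paper a Calabi--Yau threefold is projective, has at worst ordinary double points
(nodes), and satisfies $K_Z\sim0$ and $H^1(\cO_Z)=0$. The question is implicit in
\cite[\S1]{STY02}. There Friedman's criterion is interpreted as deciding whether the
symplectic smoothing of a nodal threefold carries a compatible complex structure, and the
criterion fails exactly when one of the new spheres is rationally null-homologous. The
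question is also a homological test for Donaldson's question \cite{Don00} of whether every
Lagrangian sphere is a vanishing cycle.

Besides vanishing cycles, the following Lagrangian spheres are known to be homologically
essential:
\begin{enumerate}[(i)]
\item special Lagrangian spheres, and more generally almost calibrated ones, since their
periods do not vanish (see \cite{TY02});
\item odd-dimensional spheres in Liouville manifolds with a dilation, by a theorem of
Seidel \cite{Sei14}.
\end{enumerate}
Some hypothesis is needed, as the real sphere in a quadric threefold is null-homologous. We
know of no earlier example of this kind in a projective Calabi--Yau threefold, smooth or
nodal.

We answer Question \ref{qst:main} negatively for nodal threefolds, by means of the
following general construction. Theorem \ref{thm:main} gives the full statement.

\begin{thm}[Theorem \ref{thm:main}]\label{thm:intro}
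Let $X_0$ be a projective threefold whose singularities are one $A_3$ point and
$k\geqslant0$ nodes. Suppose that $X_0$ contains a surface which passes through the $A_3$
point and is smooth there, and that $X_0$ has enough deformations in the sense of
Definition \ref{defn:collision}. Then $X_0$ deforms to a threefold $X'$ with $k+1$ nodes
whose smooth locus contains a Lagrangian sphere that is zero in $H_3(X',\bZ)$.
\end{thm}

The crucial step is Proposition \ref{prop:key}, and the idea is as follows. In our examples
$X_0$ is a limit of the nodal threefolds $\oX$ of a conifold transition, in which two of
the $k+2$ nodes have collided. The vanishing cycles of $\oX$ satisfy a linear relation.
Near $\oX$, collapsing all but one of them forces the period of the last one to vanish, and
so it collapses too. However, a second branch of the $(k+1)$-nodal locus passes through
$X_0$. Along this branch the last sphere has period zero but does not shrink, because it
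has to go around one of the nodes. The spheres we use are the matching spheres of Khovanov
and Seidel \cite{KS02}, and the passage from a surface to a relation among vanishing cycles
is due to Clemens \cite{Cle83}.

We apply the theorem to two families of Picard number one.

\begin{cor}[Corollaries \ref{cor:double} \& \ref{cor:quintic}]\label{cor:intro}
The following factorial Calabi--Yau threefolds, with their Fubini--Study forms, contain a
null-homologous Lagrangian sphere in the smooth locus:
\begin{enumerate}[(a)]
\item every double cover of a smooth quadric threefold branched along a sextic section with
exactly one node;
\item some quintic threefolds with exactly $15$ nodes.
\end{enumerate}
Up to a symplectomorphism of the smooth quintic, the $15$ vanishing cycles in \textup{(b)}
are $15$ of the $16$ vanishing cycles of a general quintic containing a plane.
\end{cor}

No small deformation of a general quintic containing a plane smooths exactly one of its
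nodes. The last assertion says that this obstruction cannot be detected symplectically: the
same $15$ spheres are collapsed, without the sixteenth, by another projective degeneration.

Our method falls short of the smooth case. We do not decide Question \ref{qst:main} for
smooth $Z$. The threefolds $X'$ have no projective small resolution, and the best we obtain
without singularities is a Moishezon example (Corollary \ref{cor:moishezon}).

Section \ref{sec:local} collects what we need about K\"ahler forms on nodal threefolds and
about the $A_3$ singularity. Theorem \ref{thm:intro} is proved in Section \ref{sec:main},
and the examples are worked out in Section \ref{sec:app}.

\begin{notation*}
Homology has integer coefficients unless others are shown. We write $\omega_0=dd^c|w|^2$
for the standard form on $\bC^4$, and $\omega_{\FS}$ for the Fubini--Study form on $\bP^N$.
\end{notation*}

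\section{Nodal threefolds and matching spheres}\label{sec:local}

The material in this section is mostly standard. We refer to \cite{Mil68,GLS07} for Milnor
fibers and versal deformations, and to \cite[\S6]{KS02} for matching spheres.

\subsection{K\"ahler forms}
A function on a complex space is smooth, or strictly plurisubharmonic, if it is locally the
restriction of such a function under one (equivalently, any) local embedding. For
$Z\subseteq\bP^N$, we call a form $\omega_{\FS}+dd^c\varphi$ \emph{admissible} if $\varphi$
is smooth on $Z$ and the local potentials of the form are strictly plurisubharmonic.

\begin{lemma}\label{lem:moser}
Let $\cZ\subseteq\bP^N\times T$ be a locally analytically trivial family of projective
nodal threefolds over a connected complex manifold $T$. Given two fibers with admissible
forms, there is a homeomorphism between them which restricts to a symplectomorphism of
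their smooth loci.
\end{lemma}

\begin{proof}
It suffices to treat two kinds of families over an interval with coordinate $\tau$. The
first is the pullback of $\cZ$ along a smooth path, with $\Omega=\omega_{\FS}$. The second
is a constant family, with $\Omega=\omega_{\FS}+d(\tau\,d^c\varphi)$. In both cases
$\Omega$ is a closed two-form which is K\"ahler on each fiber.

After subdividing the interval, we can identify the family near each node with
$\{\sum w_j^2=0\}\times[0,1]$. There $\Omega$ is the restriction of a smooth form on a
neighborhood of $\{0\}\times[0,1]$ in $\bC^4\times[0,1]$, whose restriction to each slice
is a positive $(1,1)$-form. Let $\ell_\tau$ be the real linear function on $\bC^4$ whose
differential is $-\iota_{\partial_\tau}\Omega$ at $w=0$, and let $\chi$ be a cutoff
function equal to $1$ near $w=0$. Add the closed form $d\tau\wedge d(\chi\ell_\tau)$ to
$\Omega$. This changes nothing on the fibers, and afterwards
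$\iota_{\partial_\tau}\Omega=O(|w|)$.

Away from the nodes, the kernel of $\Omega$ is spanned by a vector field $\partial_\tau+V$
with $V$ tangent to the fibers. The tangent spaces of the fibers are complex subspaces of
$\bC^4$, so $\Omega$ is uniformly nondegenerate on them. Hence $|V|\leqslant C|w|$ near
each node. The flow is therefore defined on the smooth loci over the whole interval, and it
extends continuously over the nodes. It preserves the forms on the fibers because $\Omega$
is closed.
\end{proof}

\begin{lemma}\label{lem:flat}
Let $\cX\subseteq\bP^N\times B$ be a family over a ball with coordinate $s$, and let $p$ be
a point of the fiber over $s=0$. Suppose that $(w,s)$ embeds the germ $(\cX,p)$ in
$(\bC^4\times B,0)$. Then there is a smooth function $\varphi$ on $\cX$, with arbitrarily
small support around $p$, such that $\omega_{\FS}+dd^c\varphi$ is admissible on every fiber
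and agrees with a positive constant multiple of $w^*\omega_0$ on the fibers near $p$.
\end{lemma}

\begin{proof}
Take a unitary affine chart $\zeta$ centered at $p$, and put
\[
\rho=\log(1+|\zeta|^2)+|s|^2,\qquad \psi=\varepsilon(1+|w|^2+|s|^2).
\]
Both functions are strictly plurisubharmonic on $\cX$ near $p$. We have $\psi>\rho$ at $p$.
If $\varepsilon$ is small, then $\psi<\rho$ on the boundary of a given small neighborhood
of $p$. On this neighborhood let $\varphi+\rho$ be a regularized maximum of $\rho$ and
$\psi$ \cite[Lem.\ I.5.18]{Dem12}, and extend $\varphi$ by zero.
\end{proof}

\subsection{Matching spheres}\label{subsec:matching}
The $A_3$ singularity is $z_1^2+z_2^2+z_3^2=x^4$. Fix a small closed ball
$\bB\subseteq\bC^4$ around the origin, and then a much smaller disk $\Delta\subseteq\bC$
around $0$. For a monic quartic polynomial $P$ with roots in $\Delta$, set
\[
M_P=\{(x,z)\in\bB\mid z_1^2+z_2^2+z_3^2=P(x)\}.
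\]
The boundaries $\partial M_P$ form a smoothly trivial family, and we identify them with the
link $K$ of the singularity. The singular points of $M_P$ correspond to the multiple roots
of $P$, and a double root gives a node.

By an \emph{arc} we mean a smoothly embedded arc $\gamma\subseteq\Delta$ which joins two
simple roots of $P$ and meets no other root. Its \emph{matching sphere} is
\[
S_\gamma=\bigl\{(x,z)\bigm| x\in\gamma,\ z\in\sqrt{P(x)}\cdot S^2\bigr\},
\]
where $S^2\subseteq\bR^3$ is the unit sphere. Since $\Delta$ is small, $S_\gamma$ lies in
$\frac12\bB$.

This is a smooth Lagrangian three-sphere in the smooth locus of $(M_P,\omega_0)$, whether
or not the other roots of $P$ are simple. Indeed, near an endpoint of $\gamma$ the $z_j$
are coordinates on $M_P$, and $S_\gamma$ is parametrized by $z=e^{i\theta(|y|^2)}y$, with
$y\in\bR^3$ and $\theta$ smooth. Elsewhere write $z=gn$, with $g=\sqrt{P\circ\gamma}$ and
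$n\in S^2$. The tangent space is spanned by $(\dot\gamma,\dot g\,n)$ and the vectors
$(0,gv)$ with $v$ real and orthogonal to $n$. All Hermitian products of these vectors are
real.

If $P$ has four distinct roots, then $M_P$ is the Milnor fiber, which is homotopy
equivalent to a bouquet of three $3$-spheres. The matching spheres of a chain of three arcs
through the four roots form a basis of $H_3(M_P)$. Consecutive spheres have intersection
number $\pm1$, and the two outer ones are disjoint \cite[\S6c]{KS02}.

\begin{lemma}\label{lem:radical}
The group $H_3(K)$ is infinite cyclic. Let $\sigma$ be a generator.
\begin{enumerate}[(a)]
\item If $P$ has distinct roots and $\gamma,\gamma'$ are disjoint arcs, then
$\sigma=\pm[S_\gamma]\pm[S_{\gamma'}]$ in $H_3(M_P)$.
\item If $P$ has one double root and two simple roots, and $\gamma$ is an arc, then
$\sigma=\pm[S_\gamma]$ in $H_3(M_P)$.
\end{enumerate}
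\end{lemma}

\begin{proof}
(a) We have $H_4(M_P,K)\cong H^2(M_P)=0$. The exact sequence of the pair thus identifies
$H_3(K)$ with the radical of the intersection form on $H_3(M_P)$. Complete the given arcs
to a chain $\gamma,\delta,\gamma'$. In the resulting basis, the radical of the
skew-symmetric form is generated by one of the classes $[S_\gamma]\pm[S_{\gamma'}]$. This
also proves the first assertion.

(b) Write $P=(x-r)^2Q$ and put $P_\varepsilon=((x-r)^2-\varepsilon^2)Q$. For small
$\varepsilon_0>0$, the total space $\mathcal M$ of the family $M_{P_\varepsilon}$,
$0\leqslant\varepsilon\leqslant\varepsilon_0$, is a compact semialgebraic set which
deformation retracts onto $M_P$. Apply (a) to $P_\varepsilon$, with
$\gamma'=[r-\varepsilon,r+\varepsilon]$. As $\varepsilon\to0$, the boundary and the sphere
$S_\gamma$ vary continuously, while $S_{\gamma'}$ shrinks to the node. Hence
$\sigma=\pm[S_\gamma]$ in $H_3(\mathcal M)=H_3(M_P)$.
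\end{proof}

\subsection{Surfaces through an $A_3$ point}
Let $\{F=0\}\subseteq(\bC^4,0)$ be a hypersurface germ containing the smooth surface
$D=\{y_1=y_2=0\}$, and write $F=y_1g_1+y_2g_2$. Suppose that $g_1(0)=g_2(0)=0$, that the
curve $\{g_1=0\}\cap D$ is smooth, and that $g_2$ vanishes on this curve to order
$m\geqslant2$. Take coordinates $(y_1,y_2,g_1,\xi)$ and expand
$g_2=\lambda y_1+\mu y_2+\nu g_1+h(\xi)$, where $\lambda,\mu,\nu$ are holomorphic functions
and $h$ has order $m$. Then
\begin{equation}\label{eq:split}
F=(y_1+\nu y_2)(g_1+\lambda y_2)+(\mu-\lambda\nu)y_2^2+y_2h(\xi).
\end{equation}
The quadratic part of $F$ has rank three exactly when $\mu-\lambda\nu$ is a unit. If this
holds and $m$ is finite, then after multiplying $y_2$ and $\xi$ by units we obtain
coordinates $(u,v,y,\xi)$ with
\begin{equation}\label{eq:normal}
F=uv+y(y+2\xi^m)=uv+(y+\xi^m)^2-\xi^{2m},\qquad D=\{u=y=0\}.
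\end{equation}

\begin{lemma}\label{lem:generator}
If $D$ is a smooth surface germ through an $A_3$ point, then $[D\cap K]$ generates
$H_3(K)$.
\end{lemma}

\begin{proof}
Write $F=y_1g_1+y_2g_2$ as above. The quadratic part of $F$ has rank three, so the linear
parts of $g_1|_D$ and $g_2|_D$ span a space of dimension exactly one. We may assume that
the first is nonzero. The singularity is isolated, so $m$ is finite and \eqref{eq:normal}
applies.

The blow-up of the ideal $(u,y)$ is covered by the two charts
\[
\{\eta v+y+2\xi^m=0\}\quad(u=\eta y),\qquad
\{v+\eta'(\eta'u+2\xi^m)=0\}\quad(y=\eta'u).
\]
Both are smooth. The exceptional set is a curve $C\cong\bP^1$, and the strict transform of
$D$ has degree $-1$ on $C$. A generic smooth perturbation of $C$ is disjoint from $C$ for
dimension reasons. It is a $2$-cycle in the punctured germ, and its intersection number
with $D$ is $-1$. Therefore $[D\cap K]$ is primitive in $H_3(K)\cong\bZ$.
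\end{proof}

\section{Main Theorem}\label{sec:main}

We begin with the class of families to which the construction applies. Let
$\cX\subseteq\bP^N\times B$ be a flat projective family of threefolds $X_s$ over a small
ball $B$. Suppose that the singular points of $X_0$ are an $A_3$ point $p_0$ and nodes
$p_1,\dots,p_k$, where $k\geqslant0$. The family has a local Kodaira--Spencer map
\[
\kappa\colon T_0B\longrightarrow\bigoplus_{i=0}^kT^1_{X_0,p_i}
\cong\bC[x]/(x^3)\oplus\bC^k .
\]

\begin{defn}\label{defn:collision}
We call $\cX\to B$ a \emph{collision family} if the following conditions hold.
\begin{enumerate}[(a)]
\item The threefold $X_0$ contains a surface $D$ which passes through $p_0$ and is smooth
there.
\item Reducing $\kappa$ modulo the maximal ideals gives a surjection $T_0B\to\bC^{k+1}$.
\item The image of $\kappa$ contains the socle $\bC\cdot(x^2,0,\dots,0)$ of the first
summand.
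\end{enumerate}
\end{defn}

These conditions do not depend on local coordinates. We shrink $B$ whenever necessary.

\begin{thm}\label{thm:main}
Let $\cX\to B$ be a collision family. Arbitrarily close to $X_0$ there is a fiber $X'$
whose singular points are $k+1$ nodes $q_0,\dots,q_k$, with $q_i$ near $p_i$, and which has
the following properties.
\begin{enumerate}[(a)]
\item For every admissible form, the smooth locus of $X'$ contains a Lagrangian sphere $L$
with $[L]=0$ in $H_3(X',\bZ)$.
\item Let $\oX$ be any fiber close to $X_0$ with $k+2$ nodes. There is a symplectomorphism
from a smooth fiber near $X'$ to a smooth fiber near $\oX$ which takes the $k+1$ vanishing
cycles of $X'$ to all but one of the vanishing cycles of $\oX$.
\item Every Weil divisor on $X'$ is Cartier at $q_0$.
\end{enumerate}
\end{thm}

We first find $X'$ by a computation with quartic polynomials, and then use $D$ to bound a
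matching sphere in it.

\subsection{A second branch of the discriminant}\label{subsec:branch}
By versality there are holomorphic functions $a,b,c,t_1,\dots,t_k$ on $B$, vanishing at
$0$, such that $\cX$ is given near $p_0$ by
\begin{equation}\label{eq:A3}
z_1^2+z_2^2+z_3^2=P_s(x):=x^4+a(s)x^2+b(s)x+c(s),
\end{equation}
and near $p_i$, for $i\geqslant1$, by
\begin{equation}\label{eq:node}
w_1^2+w_2^2+w_3^2+w_4^2=t_i(s).
\end{equation}
Up to signs, the differential of $(a,b,c,t)$ at $0$ is $\kappa$. Conditions (b) and (c) of
Definition \ref{defn:collision} then show that $(a,c,t)\colon B\to\bC^{k+2}$ is a
submersion at $0$. So $\{t_1=\dots=t_k=0\}$ contains a smooth surface germ $B'$ on which
$(a,c)$ are coordinates. On $B'$ we have $b=\beta(a,c)$ for some holomorphic function
$\beta$. We need no further information about $\beta$.

\begin{prop}\label{prop:key}
Let $\beta(a,c)$ be a holomorphic germ with $\beta(0,0)=0$. There are arbitrarily small
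pairs $(a,c)$ for which $x^4+ax^2+\beta(a,c)x+c$ has one double root and two simple roots.
\end{prop}

\begin{proof}
Consider the polynomials
\[
(x-r)^2\bigl((x+r)^2-e\bigr)=x^4-(2r^2+e)x^2+2re\,x+(r^4-er^2).
\]
Such a polynomial has one double root and two simple roots exactly when $e\neq0$ and
$e\neq4r^2$. It belongs to the given family exactly when
\[
G(r,e):=2re-\beta(-2r^2-e,\ r^4-er^2)
\]
vanishes. The part of $G$ which is odd in $r$ is $2re$. In particular $G$ is not
identically zero, and its zero set $\Gamma$ is a curve germ through the origin. It suffices
to find a branch of $\Gamma$ other than $\{e=0\}$ and $\{e=4r^2\}$.

The odd part of $G(r,4r^2)$ is $8r^3$, so the parabola $\{e=4r^2\}$ is not a branch.
Suppose that $\Gamma=\{e=0\}$. Then $G$ is a unit times $e^m$ for some $m\geqslant1$. The
odd part $2re$ is also divisible by $e^m$, so $m=1$. It follows that
\[
\frac{\partial\beta}{\partial a}(0,0)=\frac{\partial G}{\partial e}(0,0)\neq0 .
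\]
On the other hand, $G(r,0)=-\beta(-2r^2,r^4)$ vanishes identically. Its coefficient of
$r^2$ gives $\frac{\partial\beta}{\partial a}(0,0)=0$, which is a contradiction.
\end{proof}

The general fiber of $\cX$ is smooth. Indeed, no $t_i$ is identically zero, and on the
$c$-axis of $B'$ the discriminant of $P_s$ is $256c^3-27\beta(0,c)^4$, which is not
identically zero either.

\begin{remark}
The model case is $\beta=0$, where the discriminant has two branches. The polynomials
$(x^2-e)^2$ give two nodes, and the polynomials $x^2(x^2-e)$ give one. The period of the
standard volume form over $S_\gamma$ is proportional to $\int_\gamma\sqrt P\,dx$, as in
\cite{TY02}. On the second branch this equals $\int_\gamma x\sqrt{x^2-e}\,dx=0$, although
the endpoints $\pm\sqrt e$ of $\gamma$ are distinct.
\end{remark}

\subsection{The sphere and the vanishing cycles}

\begin{proof}[Proof of Theorem \ref{thm:main}]
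Apply Lemma \ref{lem:flat} at each $p_i$. We obtain a closed form $\omega$ on $\cX$ which
is admissible on every fiber, and is a constant multiple of $\omega_0$ on the fibers in
each of the charts \eqref{eq:A3} and \eqref{eq:node}. Choose small closed balls
$\bB=\bB_0,\bB_1,\dots,\bB_k$ in these charts. Then choose $\Delta$ as in
\S\ref{subsec:matching}, and shrink $B$ so that all roots of $P_s$ lie in $\Delta$. Let
$W_s$ be the complement in $X_s$ of the interiors of the balls. By Ehresmann's theorem, the
$W_s$ form a smoothly trivial family of manifolds with boundary
$K_0\sqcup\dots\sqcup K_k$, where $K_0=K$.

By Proposition \ref{prop:key} there are points $s'\in B'$ arbitrarily close to $0$ for
which $P_{s'}$ has one double root and two simple roots. Put $X'=X_{s'}$. Since
$t_i(s')=0$, it has exactly one node $q_i$ in each ball $\bB_i$, and no other singular
point.

\smallskip
(a) Let $\gamma$ be an arc joining the simple roots of $P_{s'}$, and put $L=S_\gamma$. This
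is a Lagrangian sphere in the smooth locus of $(X',\omega)$.

The fundamental class of $D$ gives a class in $H_4(W_0,\partial W_0)$. Let
$(\sigma_0,\dots,\sigma_k)\in\bigoplus_iH_3(K_i)$ be its boundary. Then
\[
\sigma_0+\sigma_1+\dots+\sigma_k=0\quad\text{in }H_3(W_0)=H_3(W_{s'}).
\]
For $i\geqslant1$, the set $X'\cap\bB_i$ is the cone over $K_i$, so $\sigma_i$ maps to zero
in $H_3(X')$. Hence so does $\sigma_0$. By Lemma \ref{lem:generator}, the class $\sigma_0$
generates $H_3(K)$. By Lemma \ref{lem:radical}(b), its image in $H_3(X'\cap\bB)$ is
$\pm[L]$. Thus $[L]=0$ in $H_3(X',\bZ)$. Lemma \ref{lem:moser} transfers the conclusion
from $\omega$ to every admissible form.

\smallskip
(b) Up to isotopy, vanishing cycles do not depend on the choice of K\"ahler form in its
class, so we may work with $\omega$. In a smooth fiber $X_s$, the vanishing cycle in
$\bB_i$, for $i\geqslant1$, is $V_i=\sqrt{t_i(s)}\cdot S^3$. The vanishing cycle of a node
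in $\bB$ is the matching sphere of a short arc joining the two roots which collide
\cite[\S6c]{KS02}. So near $\oX$ the vanishing cycles are
\begin{equation}\label{eq:link}
S_\gamma,\ S_{\gamma'},\ V_1,\dots,V_k
\end{equation}
for two disjoint short arcs $\gamma$ and $\gamma'$. Near $X'$ they are
$S_{\gamma'},V_1,\dots,V_k$ for one short arc $\gamma'$. We complete the latter to a
collection \eqref{eq:link} by choosing a disjoint arc $\gamma$ between the other two roots.
It remains to prove that any two ordered collections \eqref{eq:link} are related by a
symplectomorphism.

To do so we enlarge the family. Let $\chi$ be a cutoff function on $\bB$ which equals $1$
on $\frac12\bB$ and vanishes near $\partial\bB$. Let $s$ satisfy $t_1\cdots t_k\neq0$, and
let $P$ be any monic quartic with distinct roots in $\Delta$. Define $X_{s,P}$ by replacing
$X_s\cap\bB$ with
\[
\{z_1^2+z_2^2+z_3^2=\chi P(x)+(1-\chi)P_s(x)\}\subseteq\bB .
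\]
In $\frac12\bB$ this is a smooth complex hypersurface. Outside $\frac12\bB$ it is
$C^1$-close to the smooth complex hypersurface $X_0$, because $\Delta$ is small. Hence
$X_{s,P}$ is a closed symplectic manifold, and it equals $X_s$ when $P=P_s$. The symplectic
forms are restrictions of a single closed two-form on the total space of this family, so
there is a symplectic parallel transport. Every ordered pair of disjoint arcs for $P$
defines a collection \eqref{eq:link} of disjoint Lagrangian spheres in $X_{s,P}$.

The space of data $(s,P,\gamma,\gamma')$ is path connected. Indeed, $s$ ranges over the
complement of a hypersurface in a ball. Moreover, by moving the roots we can shrink each
arc along itself to a short straight segment, and then move the two segments freely in
$\Delta$. Along a path of such data, parallel transport turns \eqref{eq:link} into an
isotopy of a closed Lagrangian submanifold of a fixed symplectic manifold. This submanifold
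has $H^1=0$, so the isotopy is induced by an ambient Hamiltonian isotopy. This proves (b).

\smallskip
(c) Let $E$ be a Weil divisor on $X'$. The analytic local class group of a node is the
third homology group of its link, and this group maps isomorphically onto the group
generated by the vanishing cycle in the Milnor fiber. As in (a), the fundamental class of
$E$ gives a relation
\[
m_0[S_{\gamma'}]+m_1[V_1]+\dots+m_k[V_k]=0
\]
in a smooth fiber near $X'$, where $m_i\in\bZ$ is the local class of $E$ at $q_i$. Complete
$\gamma,\gamma'$ to a chain $\gamma,\delta,\gamma'$. The sphere $S_\delta$ has intersection
number $\pm1$ with $S_{\gamma'}$ and is disjoint from the $V_i$. Hence $m_0=0$, and $E$ is
Cartier at $q_0$.
\end{proof}

\section{Applications}\label{sec:app}

We now construct collision families of double quadrics and of quintics. We close by
explaining why the method stops at one node.

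\subsection{Double quadrics}
A \emph{double quadric} is a threefold
\[
\{q(x_0,\dots,x_4)=0,\ w^2=f(x_0,\dots,x_4)\}\subseteq\bP(1,1,1,1,1,3)
\]
with $\deg q=2$ and $\deg f=6$. We embed it in projective space by $\cO(3)$. If it has at
worst nodes, it is a Calabi--Yau threefold. When $q$ has rank four and $f$ is general,
there are two nodes, both over the vertex of the cone. They collide when $f$ vanishes at
the vertex.

\begin{prop}\label{prop:double}
Let $q=x_1^2+x_2^2+x_3^2-x_4^2$ and $f=x_0^5x_4+h$, where $h$ is a general sextic in the
ideal $(x_1,\dots,x_4)^2$. The double quadrics defined by $f$ and the quadrics
$q+s_1x_0^2+s_2x_0x_4$ form a collision family with $k=0$.
\end{prop}

\begin{proof}
By Bertini's theorem, $X_0$ is smooth away from the unique point $p_0$ over the vertex. Set
$x_0=1$. Near $p_0$ the fourfold $\{w^2=f\}$ is smooth, with coordinates $(x_1,x_2,x_3,w)$.
Give these the weights $(2,2,2,1)$. Then $x_4=w^2$ up to terms of weight at least $4$, so
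\[
q=x_1^2+x_2^2+x_3^2-w^4+(\text{terms of weight greater than }4).
\]
Thus $p_0$ is an $A_3$ point. The space $T^1_{X_0,p_0}$ has basis $1,w,w^2$, and all terms
of weight greater than $2$ vanish in it. The map $\kappa$ sends $\partial_{s_1}$ to $1$ and
$\partial_{s_2}$ to $x_4=w^2$. This gives conditions (b) and (c) of Definition
\ref{defn:collision}.

For (a), let $D$ be the preimage of the plane $\{x_1+ix_2=x_3-x_4=0\}$. The restriction of
$f$ to this plane has nonzero differential at the vertex, so $D$ is smooth at $p_0$.
\end{proof}

\begin{cor}\label{cor:double}
Let $Z$ be a double quadric whose only singular point is a node. For every admissible form,
the smooth locus of $Z$ contains a Lagrangian sphere which is zero in $H_3(Z,\bZ)$.
Moreover, $Z$ is factorial.
\end{cor}

\begin{proof}
The quadric $\{q=0\}$ must be smooth. Otherwise, over a singular point of the quadric, $Z$
would have either two singular points, or one singular point which is not a node. In the
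second case either the embedding dimension is five or the quadratic part has rank at most
three.

Such threefolds are therefore parametrized by triples $(q,p,f)$, where $q$ is nondegenerate
and $p$ is a node and the only singular point of the surface $\{q=f=0\}$. These triples
form a Zariski open subset of a vector bundle over the connected manifold of pairs $(q,p)$.
The corresponding family of double quadrics is locally analytically trivial, by the Morse
lemma with parameters. By Proposition \ref{prop:double} and Theorem \ref{thm:main}(a), one
member $X'$ contains a null-homologous Lagrangian sphere. By Lemma \ref{lem:moser}, so does
every member.

The proof of Theorem \ref{thm:main}(c) shows that every class in $H_4(X')$ has zero
boundary in the link of the node. This is a topological property, so it holds for $Z$ as
well. Hence $Z$ is factorial.
\end{proof}

\begin{cor}\label{cor:moishezon}
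There is a smooth compact Moishezon threefold $Y$ with trivial canonical bundle, carrying a
closed semipositive $(1,1)$-form that is K\"ahler off a single rational curve $C$, such
that $Y\setminus C$ contains a Lagrangian sphere which is zero in $H_3(Y,\bZ)$.
\end{cor}

\begin{proof}
Let $Y$ be an analytic small resolution of a threefold $Z$ as in Corollary
\ref{cor:double}, and pull back $\omega_{\FS}$. Since $H_3(C)=0$, the map
$H_3(Y)\to H_3(Y,C)=H_3(Z)$ is injective.
\end{proof}

\subsection{Quintic threefolds}
Let $\Pi=\{y_1=y_2=0\}\subseteq\bP^4$ be a plane. A general quintic
$\oX=\{y_1g_1+y_2g_2=0\}$ containing $\Pi$ has $16$ nodes, at the points of $\Pi$ where
$g_1=g_2=0$. Blowing up $\Pi$ gives a projective small resolution, and hence a conifold
transition. With suitable orientations, the $16$ vanishing cycles sum to zero in homology.
The period of each is a unit times the smoothing parameter of its node. So a small
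deformation which keeps $15$ of the nodes also keeps the last one. This is an instance of
Friedman's obstruction \cite{Fri86}.

\begin{prop}\label{prop:quintic}
Let $\bar g_1$ and $\bar g_2$ define quartic curves in $\Pi$ which meet transversally at
$14$ points $p_1,\dots,p_{14}$, and are smooth and simply tangent at one further point
$p_0$. Let $g_1,g_2$ be general quartics on $\bP^4$ restricting to $\bar g_1,\bar g_2$.
Then the quintics near $X_0=\{y_1g_1+y_2g_2=0\}$ form a collision family with $k=14$.
\end{prop}

Such curves exist. For example, take four general lines and a general quartic tangent to
one of them.

\begin{proof}
By Bertini's theorem, $X_0$ is smooth away from $\Pi$. On $\Pi$ it is singular exactly at
the points $p_i$. For $i\geqslant1$ the functions $y_1,y_2,g_1,g_2$ are local coordinates
at $p_i$, so $p_i$ is a node.

At $p_0$ we use \eqref{eq:split}, with $m=2$. Adding to $g_2$ the product of $y_2$ and a
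cubic changes $\mu(p_0)$ arbitrarily, so $\mu-\lambda\nu$ is a unit. By \eqref{eq:normal},
the point $p_0$ is an $A_3$ point, and
\[
T^1_{X_0,p_0}=\bC\{u,v,y,\xi\}/(u,\ v,\ y+\xi^2,\ \xi^3).
\]
Condition (a) of Definition \ref{defn:collision} holds with $D=\Pi$. The socle of
$T^1_{X_0,p_0}$ is spanned by $y$, which is a unit times $y_2$. So the product of $y_2$
with a quartic that is nonzero at $p_0$ spans the socle at $p_0$ and vanishes at the other
$p_i$. This gives (c).

Condition (b) asks that $p_0,\dots,p_{14}$ impose independent conditions on quintics. These
points form a subscheme of colength one in the complete intersection
$\{\bar g_1=\bar g_2=0\}\subseteq\Pi$. By the Cayley--Bacharach theorem
\cite[Thm.\ CB7]{EGH96}, every proper subscheme of a plane complete intersection of type
$(d,e)$ imposes independent conditions on curves of degree $d+e-3$. Here this degree is
$5$.
\end{proof}

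\begin{cor}\label{cor:quintic}
There is a factorial quintic threefold $X'$ with exactly $15$ nodes whose smooth locus
contains, for every admissible form, a Lagrangian sphere which is zero in $H_3(X',\bZ)$. Up
to a symplectomorphism of the smooth quintic, the vanishing cycles of $X'$ are $15$ of the
$16$ vanishing cycles of a general quintic containing a plane.
\end{cor}

\begin{proof}
Apply Theorem \ref{thm:main} to the family of Proposition \ref{prop:quintic}, which
includes general quintics containing $\Pi$. For factoriality we use Cheltsov's theorem
\cite{Che10}: a nodal hypersurface of degree $d$ in $\bP^4$ with fewer than $(d-1)^2$ nodes
is factorial.
\end{proof}

\subsection{Concluding remark}
A projective small resolution of $X'$ would give a smooth example, since a Lagrangian
sphere persists under small changes of the symplectic form. Theorem \ref{thm:main}(c) rules
this out, because an ample divisor on such a resolution would give a Weil divisor that is
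not Cartier at $q_0$. So the node which keeps $L$ from shrinking is one that cannot be
resolved in this way. The following case of Question \ref{qst:main} therefore needs a new
idea.

\begin{qst}
Can a smooth projective Calabi--Yau threefold contain a null-homologous sphere that is
Lagrangian for a K\"ahler form?
\end{qst}

\end{document}
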